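\documentclass[a4paper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hn}{\mathcal{H}^{n-1}}

\title{Sharp reverse H\"older inequalities for the first eigenfunction of the Laplacian with Robin boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The inequalities of Payne--Rayner and Chiti bound a higher Lebesgue norm of the first Dirichlet eigenfunction by a lower one, with equality on balls. We prove the sharp Payne--Rayner inequality for the Robin Laplacian, in every dimension and for every positive boundary parameter.

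In dimensions two and three we also prove a comparison result of Chiti type. It gives the best constant in $\|u\|_q\le C\|u\|_p$ for $0<p\le2$ and $p<q\le\infty$. The same holds in any dimension above an explicit threshold for the boundary parameter.
\end{abstract}

\noindent\textbf{Mathematics Subject Classification:} 35P15, 35J25, 35B45.\\
\textbf{Key words:} Robin boundary conditions, reverse H\"older inequality, symmetrization.

\section{Introduction}

Fix $\beta>0$ and a bounded, connected, open set $\Omega\subset\R^n$, $n\ge2$, whose boundary is Lipschitz. We denote by $\lambda$ the first eigenvalue, and by $u>0$ a first eigenfunction, of
\begin{equation}\label{P}
\begin{cases}
-\Delta u=\lambda u&\text{in }\Omega,\\
\dfrac{\partial u}{\partial\nu}+\beta u=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
In weak form, $u\in H^1(\Omega)$ and
\begin{equation}\label{weak}
\int_\Omega\nabla u\cdot\nabla\psi\,dx+\beta\int_{\partial\Omega}u\psi\,d\Hn=\lambda\int_\Omega u\psi\,dx\qquad\forall\psi\in H^1(\Omega).
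\end{equation}
There is exactly one $\rho>0$ such that the ball $B_\rho$, centered at the origin, has first Robin eigenvalue $\lambda$ for the same $\beta$. Our aim is to compare $u$ with a positive solution of
\begin{equation}\label{Pball}
\begin{cases}
-\Delta z=\lambda z&\text{in }B_\rho,\\
\dfrac{\partial z}{\partial\nu}+\beta z=0&\text{on }\partial B_\rho.
\end{cases}
\end{equation}
Note that $\rho$ and, up to a factor, $z$ depend only on $n$, $\beta$ and $\lambda$.

For Dirichlet boundary conditions this comparison is classical. Payne and Rayner \cite{PR} proved that in the plane
\[
\int_\Omega u^2\,dx\le\frac{\lambda}{4\pi}\Big(\int_\Omega u\,dx\Big)^2,
\]
with equality for disks. Kohler-Jobin \cite{KJ} found the sharp form of this inequality in higher dimensions. Chiti \cite{C1,C2} then compared the Schwarz rearrangement $u^\sharp$ with $z$ pointwise, and deduced
\begin{equation}\label{RH}
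\frac{\|u\|_{L^q(\Omega)}}{\|u\|_{L^p(\Omega)}}\le\frac{\|z\|_{L^q(B_\rho)}}{\|z\|_{L^p(B_\rho)}}
\end{equation}
for $0<p<q\le\infty$. His comparison is a main ingredient of the work of Ashbaugh and Benguria \cite{AB}, and it was extended to nonlinear operators in \cite{AFT}.

For Robin boundary conditions the level sets of $u$ reach $\partial\Omega$, and Chiti's argument breaks down. Takahashi and Uegaki \cite{TU} proved an inequality of Payne--Rayner type on minimal surfaces. The closest work to ours is that of Dai and Shi \cite{DS}, who took up the problem of extending Chiti's inequality to \eqref{P}. They obtained estimates of reverse H\"older type, and remarked that a comparison as effective as the Dirichlet one is not to be expected. In fact the pointwise comparison is false (Example \ref{ex}). As far as we know, \eqref{RH} has remained open for $\beta<\infty$, except for the planar case with $(p,q)=(1,2)$, which is elementary (Remark \ref{planar}).

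We show that the right substitute for the pointwise comparison is a comparison of tails. Below, $\Omega^\sharp$ is the centered ball with the measure of $\Omega$, and radial functions are regarded as functions of $r=|x|$.

\begin{theorem}\label{T1}
Assume that $n\in\{2,3\}$, or that $\beta\rho\ge2(n-1)$. Let $0<p\le2$.
\begin{enumerate}
\item[(i)] For every $r\in[0,\rho]$,
\begin{equation}\label{tails}
\frac1{u^\sharp(r)^p}\int_{\Omega^\sharp\setminus B_r}(u^\sharp)^p\,dx\ \ge\ \frac1{z(r)^p}\int_{B_\rho\setminus B_r}z^p\,dx.
\end{equation}
\item[(ii)] If $\|u\|_{L^p(\Omega)}=\|z\|_{L^p(B_\rho)}$, then
\[
\int_{B_r}(u^\sharp)^p\,dx\le\int_{B_r}z^p\,dx\qquad\forall r\in[0,\rho].
\]
\item[(iii)] Inequality \eqref{RH} holds for every $q\in(p,\infty]$, with equality if and only if $\Omega$ is a ball.
\end{enumerate}
\end{theorem}

For the exponents of Payne and Rayner no restriction is needed.

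\begin{theorem}\label{T2}
For every $n\ge2$ and every $\beta>0$,
\begin{equation}\label{PRineq}
\int_\Omega u^2\,dx\le\frac{\lambda}{2n\omega_n\rho^{n-2}}\Big(1+\frac{\lambda}{\beta^2}-\frac{n-2}{\beta\rho}\Big)\Big(\int_\Omega u\,dx\Big)^2,
\end{equation}
where $\omega_n=|B_1|$. Equality holds if and only if $\Omega$ is a ball.
\end{theorem}

As $\beta\to\infty$, the constant in \eqref{PRineq} tends to the one of Payne--Rayner and Kohler-Jobin.

Our starting point is the method of Alvino, Nitsch and Trombetti \cite{ANT}, as developed by Amato, Gentile and Masiello \cite{AGM}. One splits the boundary of a level set into the part inside $\Omega$ and the part on $\partial\Omega$, and applies the isoperimetric inequality to their union. The Robin condition controls the second part, and Gronwall's lemma closes the argument.

In those papers H\"older's inequality is applied to the two parts together. We apply it to the inner part only, and we eliminate the outer part by an identity of Bossel \cite{Bo} and Daners \cite{D}. This gives a system of differential inequalities for $u^\sharp$ and one auxiliary function. The new step is a family of quadratic expressions in these two functions whose derivatives can be bounded sharply (Lemma \ref{main}). Each theorem corresponds to one member of the family.

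Section \ref{S2} contains the preliminaries and the level set estimates. The two theorems are proved in Section \ref{S3}. In Section \ref{S4} we deduce bounds for all the Robin eigenvalues in terms of the first one. Section \ref{S5} lists the cases that we leave open and gives the counterexample mentioned above.

\section{Notions and preliminaries}\label{S2}

\begin{definition}
For $t\ge0$ we set $U_t=\{x\in\Omega:u(x)>t\}$ and $\mu(t)=|U_t|$. The \emph{Schwarz rearrangement} of $u$ is the radial nonincreasing function $u^\sharp$ on $\Omega^\sharp$ with distribution function $\mu$. We write
\[
\Omega^\sharp=B_R,\qquad u^\sharp(x)=v(|x|),\qquad P(r)=n\omega_nr^{n-1}.
\]
\end{definition}

We use two known facts about \eqref{P}.
\begin{itemize}
\item The function $u$ is continuous and strictly positive on $\overline\Omega$ \cite{AEG}. We denote its minimum and maximum by $u_m$ and $u_M$.
\item The ball is the unique minimizer of the first Robin eigenvalue among bounded Lipschitz domains of given measure \cite{Bo,D,BD}. Hence $R\ge\rho$, with equality only if $\Omega$ is a ball.
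\end{itemize}

Replacing $\Omega$, $\beta$, $\lambda$ by $\rho^{-1}\Omega$, $\rho\beta$, $\rho^2\lambda$ does not affect our statements. \emph{In Sections \ref{S2} and \ref{S3} we therefore assume $\rho=1$.} We put
\[
\varphi=-\frac{z'}{z},\qquad h=\frac1\varphi\qquad\text{on }(0,1],
\]
and
\[
k(r)=\frac\lambda\beta+\beta-\frac{n-1}{r}\quad(r>0),\qquad k_1=k(1).
\]
Problem \eqref{Pball} gives $\varphi(1)=\beta$ and
\begin{equation}\label{ric}
\varphi'+\frac{n-1}{r}\varphi=\lambda+\varphi^2,\qquad h'=\frac{n-1}{r}h-1-\lambda h^2.
\end{equation}

\begin{lemma}\label{ball}
The following properties hold.
\begin{enumerate}
\item[(i)] The function $\varphi$ is increasing, $0<\varphi(r)\le\beta r$, and $k_1\ge1$.
\item[(ii)] If $\beta\ge\lambda$, then $\beta\ge2(n-1)$. If $\beta\ge2(n-1)$, then $k_1\ge n-1$.
\item[(iii)] We have
\[
\int_{B_1}z\,dx=\frac{n\omega_n\beta}{\lambda}\,z(1),\qquad\int_{B_1}z^2\,dx=\frac{n\omega_n\beta(k_1+1)}{2\lambda}\,z(1)^2.
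\]
In particular, equality holds in \eqref{PRineq} for the ball.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $j_1<j_2<\dots$ be the positive zeros of the Bessel function $J_{n/2-1}$. Then $\lambda<j_1^2$, and $z$ is a multiple of $r^{1-n/2}J_{n/2-1}(\sqrt\lambda\,r)$. The product formula \cite[\S15.41]{W} gives $z(r)=z(0)\prod_i(1-\lambda r^2/j_i^2)$, so that
\[
\frac{\varphi(r)}{r}=\sum_{i\ge1}\frac{2\lambda}{j_i^2-\lambda r^2}.
\]
This function is positive and increasing. Since $k_1=\varphi'(1)/\beta$ by \eqref{ric}, we obtain (i).

Letting $r\to0$ in \eqref{ric}, we find $\sum_i2/j_i^2=1/n$. In particular $j_1^2\ge2n$. Moreover,
\[
\frac\beta\lambda=\sum_{i\ge1}\frac{2}{j_i^2-\lambda}\le\frac1n\Big(1-\frac{\lambda}{j_1^2}\Big)^{-1},\qquad\text{that is,}\qquad\frac\beta\lambda-\frac\beta{j_1^2}\le\frac1n.
\]
If $\beta\ge\lambda$, it follows that $\beta\ge(1-1/n)j_1^2\ge2(n-1)$. The second claim in (ii) is clear from the definition of $k$.

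For (iii) we integrate over $(0,1)$ the identities
\[
(r^{n-1}z')'=-\lambda r^{n-1}z,\qquad\big(r^n(z'^2+\lambda z^2)+(n-2)r^{n-1}zz'\big)'=2\lambda r^{n-1}z^2.\qedhere
\]
\end{proof}

\subsection{Useful lemmas}

The function $u$ is analytic and nonconstant in the connected set $\Omega$, so its critical set has measure zero. By the coarea formula, $\mu$ is absolutely continuous and
\[
-\mu'(t)=\int_{\Omega\cap\{u=t\}}\frac{1}{|\nabla u|}\,d\Hn\qquad\text{for a.e. }t.
\]
For a.e.\ $t\in(u_m,u_M)$ the set $\Omega\cap\{u=t\}$ is a nonempty smooth hypersurface, by Sard's theorem and connectedness. Hence $\mu'<0$ almost everywhere in this interval, and the inverse of $\mu$ is absolutely continuous too. Thus $v:[0,R]\to[u_m,u_M]$ is a decreasing, absolutely continuous bijection, and both $v$ and $v^{-1}$ map null sets to null sets.

For $0<r\le R$ we define
\begin{equation}\label{defy}
\sigma=-\frac{v'}{v},\qquad y(r)=\frac1{P(r)}\int_{U_{v(r)}}\Big(\lambda+\frac{|\nabla u|^2}{u^2}\Big)dx.
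\end{equation}
Then $\sigma>0$ almost everywhere, $y>0$, and $Py$ is absolutely continuous on $[0,R]$ and vanishes at $0$. If $\Omega$ is a ball, both $\sigma$ and $y$ coincide with $\varphi$.

\begin{lemma}\label{level}
We have $y(R)\ge\beta$. Moreover, there is a measurable function $\xi>0$ such that, almost everywhere in $(0,R)$,
\begin{align}
y'+\frac{n-1}{r}y&=\lambda+\xi^2,\label{L1}\\
\xi^2&\le\sigma y,\label{L2}\\
\sigma(\beta-y)&\le\xi(\beta-\xi).\label{L3}
\end{align}
\end{lemma}

\begin{proof}
Choosing $\psi=1/u$ in \eqref{weak}, we get $P(R)y(R)=\beta\,\Hn(\partial\Omega)$. The isoperimetric inequality then gives $y(R)\ge\beta$.

Next we choose $\psi=u^{-1}\min\{(u-t)_+/\varepsilon,1\}$ and let $\varepsilon\to0$. With $E(t)=\Hn(\partial\Omega\cap\{u>t\})$, we obtain Bossel's identity
\begin{equation}\label{bossel}
\frac1t\int_{\Omega\cap\{u=t\}}|\nabla u|\,d\Hn+\beta E(t)=\int_{U_t}\Big(\lambda+\frac{|\nabla u|^2}{u^2}\Big)dx
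\end{equation}
for a.e.\ $t$. Let $t=v(r)$, and define $\xi(r)>0$ by
\[
\frac1t\int_{\Omega\cap\{u=t\}}|\nabla u|\,d\Hn=\frac{P\xi^2}{\sigma}.
\]
Differentiating \eqref{defy} by the coarea formula, we find $(Py)'=P(\lambda+\xi^2)$, which is \eqref{L1}. Identity \eqref{bossel} becomes
\begin{equation}\label{E}
\beta E(t)=P\Big(y-\frac{\xi^2}{\sigma}\Big),
\end{equation}
and \eqref{L2} follows from $E\ge0$.

Since $\mu(v(r))=\omega_nr^n$, we have $-\mu'(t)=P/(t\sigma)$. The Cauchy--Schwarz inequality gives
\[
\Hn(\Omega\cap\{u=t\})^2\le-\mu'(t)\int_{\Omega\cap\{u=t\}}|\nabla u|\,d\Hn=\frac{P^2\xi^2}{\sigma^2}.
\]
The boundary of $U_t$ is contained in the union of $\Omega\cap\{u=t\}$ and $\partial\Omega\cap\{u\ge t\}$. The latter set has measure $E(t)$ for all but countably many $t$. Therefore the isoperimetric inequality yields
\[
P\le\frac{P\xi}{\sigma}+E(t).
\]
We multiply by $\beta\sigma/P$ and use \eqref{E} to get \eqref{L3}.
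\end{proof}

Part (ii) of the next lemma is a differential form of the argument of Bossel and Daners.

\begin{lemma}\label{gronwall}
Let $I(r)=\int_{B_r}u^\sharp\,dx$.
\begin{enumerate}
\item[(i)] We have $Pvy\le\lambda I$ on $(0,R]$. In particular $y(r)=O(r)$ as $r\to0$, and we set $y(0)=0$.
\item[(ii)] Let $r_*\in(0,R]$ be the first point at which $y=\beta$. Then $r_*\ge1$, and $y\le\varphi$ on $(0,1]$.
\item[(iii)] We have $\sigma\le y$ at almost every point of $(0,r_*)$ where $y\le\beta/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{L1} and \eqref{L2},
\[
(Pvy)'=Pv(\lambda+\xi^2-\sigma y)\le\lambda Pv.
\]
This proves (i). The point $r_*$ exists because $y(R)\ge\beta$.

On $(0,r_*)$ we have $y<\beta$. Hence \eqref{L2} and \eqref{L3} give $\xi^2(\beta-y)\le y\,\xi(\beta-\xi)$, that is,
\begin{equation}\label{xiy}
\xi\le y.
\end{equation}
Let $w=P(\varphi-y)$. On $(0,\min\{r_*,1\})$, by \eqref{ric}, \eqref{L1} and \eqref{xiy},
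\[
w'=P(\varphi^2-\xi^2)\ge(\varphi+y)\,w,\qquad w(0)=0.
\]
Since $\varphi+y$ is bounded, Gronwall's lemma gives $w\ge0$. As $\varphi<\beta$ on $(0,1)$, we must have $r_*\ge1$. This proves (ii).

If $y\le\beta/2$, then \eqref{xiy} implies $\xi(\beta-\xi)\le y(\beta-y)$, and (iii) follows from \eqref{L3}.
\end{proof}

\begin{lemma}\label{main}
Let $A$ and $C$ be locally Lipschitz functions on $(0,\infty)$ with $0\le A\le\beta C$, and let
\[
S(r)=A(r)\,y(r)-C(r)\,y(r)^2.
\]
Then, almost everywhere in $(0,R)$, we have $(Pv^2S)'\ge Pv^2L$, where
\begin{equation}\label{L}
L=\lambda A+(A'-2\lambda C)\,y+\Big(\frac{n-1}{r}C-C'-A\Big)y^2.
\end{equation}
On an interval where $A=\chi/\beta$ and $C=\chi/\beta^2$ for some function $\chi$, we have, with $\theta=y/\beta$,
\begin{equation}\label{Lout}
S=\chi\,\theta(1-\theta),\qquad L=\chi\Big(\frac\lambda\beta(1-\theta)^2-k\,\theta^2\Big)+\chi'\,\theta(1-\theta).
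\end{equation}
\end{lemma}

\begin{proof}
By \eqref{L1} and \eqref{L3},
\begin{align*}
\frac{\big(Pv^2y(\beta-y)\big)'}{Pv^2}
&=(\lambda+\xi^2)(\beta-2y)+\frac{n-1}{r}y^2-2\sigma y(\beta-y)\\
&\ge\lambda(\beta-2y)+\frac{n-1}{r}y^2+\beta(\xi^2-2y\xi)\\
&\ge\lambda(\beta-2y)+\Big(\frac{n-1}{r}-\beta\Big)y^2.
\end{align*}
By \eqref{L1} and \eqref{L2},
\[
\frac{(Pv^2y^2)'}{Pv^2}=2y(\lambda+\xi^2-\sigma y)-\frac{n-1}{r}y^2\le2\lambda y-\frac{n-1}{r}y^2.
\]
Now write
\[
S=\frac A\beta\,y(\beta-y)-\Big(C-\frac A\beta\Big)y^2.
\]
Both $A/\beta$ and $C-A/\beta$ are nonnegative, so the two estimates can be combined. Adding the term $A'y-C'y^2$, which comes from differentiating the coefficients, we obtain \eqref{L}. Formula \eqref{Lout} follows by substitution.
\end{proof}

\section{Main results}\label{S3}

If $\Omega$ is a ball, all our inequalities are equalities. We therefore assume throughout this section that $\Omega$ is not a ball, so that $R>1$. We extend $z$ by zero outside $\overline{B}_1$.

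\begin{proof}[Proof of Theorem \ref{T1}]
By Lemma \ref{ball}, the hypothesis implies that either $k_1\ge n-1$, or $n\le3$ and $\lambda\ge\beta$. Since $k_1\ge1$, in both cases we have
\begin{equation}\label{hyp}
2k_1^2\ge n-1\qquad\text{and}\qquad k_1(2-\tau)+\frac\lambda\beta\,\tau\ge n-1\quad\forall\tau\in[0,1].
\end{equation}
For $0<p\le2$ we set
\[
T_p(r)=\int_{B_R\setminus B_r}(u^\sharp)^p\,dx,\qquad Z_p(r)=\int_{B_R\setminus B_r}z^p\,dx.
\]

\medskip\noindent\emph{Step 1. Choice of the coefficients.} On $(0,1]$ we define
\[
a=\frac{Z_2}{Pz^2},\qquad b(r)=\frac1{\beta k_1}+2\int_r^1a(s)\,ds,\qquad A=2ah+b,\qquad C=ah^2+bh.
\]
On $[1,\infty)$ we take $A=\chi/\beta$ and $C=\chi/\beta^2$, with $\chi=1/k$. The two definitions agree at $r=1$, because $a(1)=0$. Clearly $A>0$.

On $(0,1)$ we have
\begin{equation}\label{aeq}
a'=-1+\Big(2\varphi-\frac{n-1}{r}\Big)a,\qquad b'=-2a.
\end{equation}
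Together with \eqref{ric}, these equations give
\begin{equation}\label{AC}
A'-2\lambda C=-2h(1+\lambda A),\qquad\frac{n-1}{r}C-C'-A=h^2(1+\lambda A).
\end{equation}
Hence the expression \eqref{L} is
\begin{equation}\label{Lin1}
L=-1+(1+\lambda A)(1-hy)^2\qquad\text{on }(0,1).
\end{equation}
For $r>1$, \eqref{hyp} gives $\chi'=-(n-1)/(rk)^2\ge-2$. Therefore, by \eqref{Lout},
\begin{equation}\label{Lout1}
L\ge-\theta^2-2\theta(1-\theta)\ge-1\qquad\text{on }(1,r_*).
\end{equation}

\medskip\noindent\emph{Step 2. We prove that $A\le\beta C$.} Equality holds for $r\ge1$. On $(0,1]$ let
\[
\tau=\beta h-1\ge0,\qquad N=\beta C-A=b\tau-ah(1-\tau).
\]
Using \eqref{AC} and $2h-\beta h^2=(1-\tau^2)/\beta$, we find
\begin{equation}\label{Neq}
N'=\Big(\frac{n-1}{r}-\frac{2\lambda}{\beta}\Big)N-A\Big(k+\frac\lambda\beta\tau^2\Big)+\frac{1-\tau^2}{\beta}.
\end{equation}
Consider a point where $N<0$. There $\tau<1$ and $ah>b\tau/(1-\tau)$, so that
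\[
A\ge b\,\frac{1+\tau}{1-\tau}\ge\frac{1+\tau}{\beta k_1(1-\tau)}.
\]
Since $\varphi\le\beta r$, we have $1/r-1\le\tau$, and thus $k\ge k_1-(n-1)\tau$. By \eqref{hyp},
\[
k+\frac\lambda\beta\tau^2-k_1(1-\tau)^2\ge\tau\Big(k_1(2-\tau)+\frac\lambda\beta\tau-(n-1)\Big)\ge0.
\]
The last two estimates give $A(k+\lambda\tau^2/\beta)\ge(1-\tau^2)/\beta$. So \eqref{Neq} shows that
\[
N'\le\Big(\frac{n-1}{r}-\frac{2\lambda}{\beta}\Big)N\qquad\text{wherever }N<0.
\]
By Gronwall's lemma, if $N$ were negative at some point of $(0,1)$, it would remain negative up to and including $r=1$. But $N(1)=0$. Hence $N\ge0$, and Lemma \ref{main} applies.

\medskip\noindent\emph{Step 3. Proof of (i) for $p=2$.} We claim that the continuous function
\[
D=T_2-\frac{v^2}{z^2}Z_2=T_2-Pv^2a
\]
is strictly positive on $[0,1]$. First, $D(1)=T_2(1)>0$.

Let $r<1$ be such that $y(r)\ge\beta/2$. We integrate the inequality of Lemma \ref{main} over $(r,r_*)$. Since $S(r_*)=0$, \eqref{Lin1} and \eqref{Lout1} give
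\[
T_2(r)-P(r)v(r)^2S(r)\ge T_2(r_*)+\int_r^1Pv^2(1-hy)^2\,ds.
\]
The right-hand side is positive. Indeed, if the integral vanishes, then $y(1)=\beta$, so $r_*=1<R$ and $T_2(r_*)>0$.

By Step 2, the polynomial $\eta\mapsto A(r)\eta-C(r)\eta^2$ is nonincreasing for $\eta\ge\beta/2$. Its value at $\eta=\varphi(r)$ is $a(r)$. Since $\beta/2\le y(r)\le\varphi(r)$, we get $S(r)\ge a(r)$, and so $D(r)>0$.

Now let $r\in[0,1)$ be such that $y(r)<\beta/2$. Let $r_1$ be the first point of $(r,1]$ at which $y=\beta/2$, or $r_1=1$ if there is no such point. By Lemma \ref{gronwall}, $\sigma\le y\le\varphi$ almost everywhere in $(r,r_1)$. There, by \eqref{aeq},
\[
D'=2Pv^2a\,(\sigma-\varphi)\le0.
\]
Hence $D(r)\ge D(r_1)>0$, and the claim is proved.

\medskip\noindent\emph{Step 4. Proof of (i) for $p<2$.} We first observe that, whenever \eqref{tails} holds with an exponent $p$ for all $r\in[0,1)$,
\begin{equation}\label{mono}
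\Big(\log\frac{T_p}{Z_p}\Big)'=P\Big(\frac{z^p}{Z_p}-\frac{v^p}{T_p}\Big)\ge0\qquad\text{on }(0,1).
\end{equation}
Fix $r\in[0,1]$ and normalize $u$ so that $v(r)=z(r)$. Then $T_2(r)>Z_2(r)$ by Step 3. By \eqref{mono} with $p=2$, and because $Z_2=0$ on $[1,R]$, we have $T_2\ge Z_2$ on $[r,R]$. The concavity of $s\mapsto s^{p/2}$ and an integration by parts give
\begin{align*}
\frac2p\big(Z_p(r)-T_p(r)\big)&\le\int_r^Rv^{p-2}(z^2-v^2)P\,ds\\
&=v(r)^{p-2}\big(Z_2(r)-T_2(r)\big)+\int_r^R(Z_2-T_2)\,(v^{p-2})'\,ds<0,
\end{align*}
since $v^{p-2}$ is increasing. Thus \eqref{tails} holds, with strict inequality, for every $p\le2$.

\medskip\noindent\emph{Step 5. Proof of (ii) and (iii).} Normalize $u$ so that $T_p(0)=Z_p(0)$. By \eqref{mono}, $T_p\ge Z_p$ on $[0,R]$, which is (ii).

The strict inequality \eqref{tails} at $r=0$ gives $v(0)<z(0)$, which is (iii) for $q=\infty$. For $p<q<\infty$ we use the convexity of $s\mapsto s^{q/p}$:
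\[
\frac pq\int_0^R(v^q-z^q)P\,ds<\int_0^Rv^{q-p}(v^p-z^p)P\,ds=\int_0^R(T_p-Z_p)\,(v^{q-p})'\,ds\le0.
\]
The first inequality is strict because $z=0<v$ on $(1,R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
If $\beta\ge\lambda$, then $\beta\ge2(n-1)$ by Lemma \ref{ball}(ii). In this case the result follows from Theorem \ref{T1}(iii), with $(p,q)=(1,2)$, and from Lemma \ref{ball}(iii). So we assume $\beta<\lambda$, and we set
\[
\Gamma=\frac{k_1+1}{\beta}=1+\frac\lambda{\beta^2}-\frac{n-2}{\beta},\qquad M(r)=\int_{B_r}(u^\sharp)^2\,dx.
\]
We have to prove that
\begin{equation}\label{goal}
M(R)<\frac{\lambda\Gamma}{2n\omega_n}\,I(R)^2.
\end{equation}

\medskip\noindent\emph{Step 1. Choice of the coefficients.} On $(0,1]$ we define
\[
A=rh,\qquad C=\frac{1}{2\lambda}\Big(\lambda rh^2-r+(n-2)h+\Gamma r^{n-1}\Big).
\]
Then $A(1)=1/\beta$ and $C(1)=1/\beta^2$, and we keep these constant values for $r\ge1$. On $(0,1)$, by \eqref{ric},
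\[
A'-\frac{n-1}{r}A=g,\qquad C'-\frac{n-1}{r}C=hg,
\]
where
\[
g=rh'-(n-2)h=h-r-\lambda rh^2.
\]
Since $h$ is positive and decreasing, $g\le0$. Moreover $\beta h\ge1$. Therefore
\[
\big(r^{1-n}(\beta C-A)\big)'=r^{1-n}(\beta h-1)\,g\le0.
\]
As $\beta C-A$ vanishes at $r=1$, we have $0\le A\le\beta C$ everywhere, and Lemma \ref{main} applies.

\medskip\noindent\emph{Step 2. We prove that}
\begin{equation}\label{LPR}
L\ge1-\Gamma r^{n-1}y\qquad\text{on }(0,r_*),
\end{equation}
\emph{with strict inequality for $r>1$.} On $(0,1)$ the formulas of Step 1 give
\[
A'-2\lambda C=-2h(\lambda rh-1)-\Gamma r^{n-1},\qquad\frac{n-1}{r}C-C'-A=h^2(\lambda rh-1).
\]
Hence
\[
L=1-\Gamma r^{n-1}y+(\lambda rh-1)(1-hy)^2.
\]
The last term is nonnegative, because $\varphi\le\beta r\le\lambda r$.

On $(1,r_*)$ we use \eqref{Lout} with $\chi=1$. Since $\lambda>\beta$, $k\ge1$ and $0<\theta<1$,
\[
L\ge(1-\theta)^2-k\theta^2=1-2\theta-(k-1)\theta^2\ge1-(k+1)\theta.
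\]
On the other hand $\Gamma r^{n-1}y=(k_1+1)r^{n-1}\theta$, and for $r>1$
\[
(k_1+1)r^{n-1}-(k+1)=(k_1+1)(r^{n-1}-1)-(n-1)\Big(1-\frac1r\Big)\ge(n-1)(r-1)>0.
\]
This proves \eqref{LPR}.

\medskip\noindent\emph{Step 3. Conclusion.} Note that $M'=Pv^2$ and $I'=n\omega_nr^{n-1}v$. By Lemma \ref{main}, \eqref{LPR} and Lemma \ref{gronwall}(i),
\[
(Pv^2S)'\ge Pv^2-\Gamma\,(r^{n-1}v)(Pvy)\ge M'-\frac{\lambda\Gamma}{n\omega_n}\,II'\qquad\text{a.e. in }(0,r_*).
\]
As $r\to0$ we have $A=O(1)$, $C=O(1/r)$ and $y=O(r)$, so $Pv^2S\to0$. Also $S(r_*)=0$. Integrating over $(0,r_*)$, we obtain
\[
M(r_*)\le\frac{\lambda\Gamma}{2n\omega_n}\,I(r_*)^2,
\]
and the inequality is strict if $r_*>1$.

Finally, $M\ge vI$ because $v$ is decreasing. Hence
\[
\Big(\frac{M}{I^2}\Big)'=\frac{Pv\,(vI-2M)}{I^3}<0.
\]
Since $R>1$, at least one of the inequalities $1\le r_*\le R$ is strict, and \eqref{goal} follows.
\end{proof}

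\begin{remark}\label{planar}
For $n=2$, inequality \eqref{PRineq} follows at once from \cite{ANT,AGM}, and we claim no novelty for it. The level set inequality of those papers, with datum $f=\lambda u$, reads
\[
4\pi\mu(t)\le\lambda\Big(\int_{U_t}u\,dx\Big)\Big(-\mu'(t)+\frac1\beta\int_{\partial\Omega\cap\{u>t\}}\frac{d\mathcal H^1}{u}\Big).
\]
It suffices to multiply by $t$, integrate, and use $\beta\int_{\partial\Omega}u=\lambda\int_\Omega u$. For $n\ge3$ the same computation produces the unbounded weight $\mu^{2/n-1}$.
\end{remark}

\section{Bounds for the higher eigenvalues}\label{S4}

Let $\lambda=\lambda_1<\lambda_2\le\dots$ be the Robin eigenvalues of $\Omega$, and let $\rho$ be arbitrary again. We set
\[
V=\frac{1}{z(0)^2}\int_{B_\rho}z^2\,dx,
\]
a quantity that depends only on $n$, $\beta$ and $\lambda_1$. For instance,
\[
V=\pi\rho^2\Big(J_0(\rho\sqrt\lambda)^2+J_1(\rho\sqrt\lambda)^2\Big)\qquad\text{if }n=2.
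\]
With $(p,q)=(2,\infty)$, Theorem \ref{T1} is the sharp bound
\begin{equation}\label{sup}
V\|u\|_{L^\infty(\Omega)}^2\le\|u\|_{L^2(\Omega)}^2.
\end{equation}
In the Dirichlet case, Hermi \cite{H} combined the analogous bound with a Fourier argument of Laptev \cite{L}. Their reasoning now applies to the Robin problem.

\begin{corollary}
Under the assumptions of Theorem \ref{T1}, for every $\Lambda\ge\lambda_1$,
\[
\sum_{j\ge1}(\Lambda-\lambda_j)_+\ge\frac{2\omega_nV}{(n+2)(2\pi)^n}\,(\Lambda-\lambda_1)^{1+n/2}.
\]
In particular, for every $m\ge1$,
\[
\lambda_{m+1}-\lambda_1\le4\pi^2\Big(\frac{(n+2)\,m}{2\omega_nV}\Big)^{2/n}.
\]
\end{corollary}

\begin{proof}
Let $(u_j)$ be a real orthonormal basis of eigenfunctions with $u_1=u$. For $\zeta\in\R^n$ put $c_j(\zeta)=\int_\Omega e^{i\zeta\cdot x}uu_j\,dx$. The function $e^{i\zeta\cdot x}u$ has norm $1$ and Robin energy $\lambda_1+|\zeta|^2$. Hence
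\[
\sum_j|c_j|^2=1,\qquad\sum_j\lambda_j|c_j|^2=\lambda_1+|\zeta|^2,
\]
and by Jensen's inequality
\[
\sum_j(\Lambda-\lambda_j)_+|c_j(\zeta)|^2\ge(\Lambda-\lambda_1-|\zeta|^2)_+.
\]
By Plancherel's theorem and \eqref{sup},
\[
\int_{\R^n}|c_j|^2\,d\zeta=(2\pi)^n\int_\Omega u^2u_j^2\,dx\le\frac{(2\pi)^n}{V}.
\]
Integration in $\zeta$ gives the first claim. For the second one we take $\Lambda=\lambda_{m+1}$ and bound the sum by $m(\lambda_{m+1}-\lambda_1)$.
\end{proof}

\section{Conclusions}\label{S5}

Theorem \ref{T2} settles the Payne--Rayner problem for the Robin Laplacian. Theorem \ref{T1} does not cover the whole range of Chiti's inequality, and we have no proof in the following cases.

\medskip\noindent\textbf{Open Problem.} Does \eqref{RH} hold for $p>2$? Does it hold for $(p,q)\ne(1,2)$ when $n\ge4$ and $\beta\rho<2(n-1)$?

\medskip
With Dirichlet conditions, the normalization $u^\sharp(0)=z(0)$ implies $u^\sharp\ge z$ in $B_\rho$. The next example shows that this fails for Robin conditions, even on convex planar sets. So \eqref{tails} cannot be replaced by the pointwise inequality.

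\begin{example}\label{ex}
Let $\Omega=(-a_1,a_1)\times(-a_2,a_2)$, with $a_1=(1-\varepsilon)^{-1}$ and $a_2=(1+\varepsilon)^{-1}$. Normalize $u^\sharp(0)=z(0)=1$. For every small $\varepsilon>0$, and every $\beta$ small enough depending on $\varepsilon$, we have $u^\sharp<z$ at some point of $B_\rho$.
\end{example}

\begin{proof}
We have $u=\cos(\alpha_1x_1)\cos(\alpha_2x_2)$, where $\alpha_i\in(0,\pi/(2a_i))$ solves $\alpha_i\tan(\alpha_ia_i)=\beta$. As $\beta\to0$, we get $\alpha_i^2/\beta\to1/a_i$. Hence $\lambda/\beta\to2$ and $\rho\to1$. Moreover, uniformly on the respective domains,
\[
\frac{1-u}{\beta}\to G(x):=\frac{x_1^2}{2a_1}+\frac{x_2^2}{2a_2},\qquad\frac{1-z}{\beta}\to\frac{|x|^2}{2}.
\]
The ellipse $\{G<1/2\}$ has semiaxes $\sqrt{a_1}$ and $\sqrt{a_2}$, so its area is $\pi+O(\varepsilon^2)$. The sides $x_2=\pm a_2$ cut from it two caps of height $\varepsilon/2+O(\varepsilon^2)$. Therefore
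\[
|\Omega\cap\{G<1/2\}|=\pi-\tfrac43\varepsilon^{3/2}+o(\varepsilon^{3/2})<\pi
\]
for small $\varepsilon$. By continuity there is $s<1/2$ such that
\[
|\Omega\cap\{G<s\}|<2\pi s=|\{|x|^2/2<s\}|.
\]
For small $\beta$ it follows that $|\{u>1-\beta s\}|<|\{z>1-\beta s\}|$, which proves the claim.
\end{proof}

\end{document}
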